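\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ad}{a^\dagger}
\newcommand{\Sz}{Szeg\H{o}}
\newcommand{\V}{\mathcal V}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{20mm}
{\huge\bf The exact spectrum of a deformed\vspace{2mm}\\ superintegrable quantum field theory}
\vskip 35mm
{\bf ABSTRACT}\vspace{3mm}
\end{center}
De Clerck and Evnin recently expressed the integer spectrum of the quantum G\'erard-Grellier Hamiltonian through hook lengths of partitions. We solve the one-parameter family obtained by adding $\al\,\ad_0a_0$ to this Hamiltonian, which quantizes the $\al$-\Sz{} equation and contains the integer spectrum at $\al=0$. For $\al>0$, each partition labels one eigenstate. Its energy is determined by the unique equilibrium of a line of hard rods, some of which are pinned at the principal hook lengths. Negative $\al$ is reached by analytic continuation. The solution rests on normal-ordered Hankel determinants of creation-annihilation operators. They generate a complete commuting hierarchy for every real $\al$ and reveal an XXX spin chain in each degenerate sector. For the undeformed theory, we obtain closed formulas for all eigenvectors, their norms and the matrix elements of the zero mode.
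\vfill
\end{titlepage}

\section{Introduction}

Few integrable field equations transfer energy to arbitrarily short scales. The cubic \Sz{} equation of G\'erard and Grellier \cite{GG} is one of them, and another is its deformation due to Xu \cite{Xu1}, the {\it $\al$-\Sz{} equation}
\beq
i\,\del_tu=\Pi(|u|^2u)+\al\,u_0,\qquad u=\sum_{k\ge0}u_k(t)\,e^{ik\theta}.
\eeq
Here, $\Pi$ discards the negative Fourier modes and $\al$ is real. The extra term involves a single mode, but for $\al>0$ it produces rational solutions whose high Sobolev norms grow exponentially \cite{Xu1}. An infinite family of conservation laws survives the deformation \cite{Xu2}.

Quantization with bosonic operators $[a_k,\ad_l]=\delta_{kl}$ gives
\beq\label{Hal}
H_\al=H+\al\,\ad_0a_0,\qquad H=\frac12\sum^{i+j=k+l}_{i,j,k,l\ge0}\ad_i\ad_ja_ka_l ,
\eeq
where $H$ is the G\'erard-Grellier Hamiltonian. The particle number $N=\sum_k\ad_ka_k$ and the momentum $M=\sum_kk\,\ad_ka_k$ are conserved, and we use the same letters for their eigenvalues. The dimension of an $(N,M)$-block is the number of partitions of $M$ into at most $N$ parts. A further conserved operator was found in \cite{complexity}:
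\beq
H_{\min}=\sum^{i+j=k+l}_{i,j,k,l\ge0}\min(i,j,k,l)\,\ad_i\ad_ja_ka_l+\sum_{k\ge0}k^2\ad_ka_k .
\eeq

The undeformed case is by now well studied. The integer spectrum of $H$ was observed in \cite{quantres}, explored in \cite{DE1} and derived by De Clerck and Evnin in \cite{DE2}. To state their result, let $\lambda$ be a partition of $M$ into at most $N$ parts whose Young diagram has $d$ diagonal boxes. Let $h_r$ be the hook length of the $r$th diagonal box and $b_r$ the number of boxes below it. With $b_0=N$ and $b_{d+1}=h_{d+1}=0$, put
\beq\label{nrho}
n_r=b_{r-1}-b_r,\qquad \rho_r=h_r+n_r,\qquad r=1,\dots,d+1 .
\eeq
The eigenvalues of $H$ and $H_{\min}$ are then
\beq\label{old}
E_\lambda(0)=\frac12\sum_{r=1}^{d+1}(n_r-1)(2h_r+n_r),\qquad E_{\min,\lambda}=\sum_{r=1}^dh_r^2 .
\eeq
De Clerck, Evnin and Vinet \cite{DEV} subsequently found commuting Cherednik operators with simple joint spectrum in the first-quantized theory. They constructed the eigenfunctions recursively and identified those of zero energy with Laughlin states times Jack polynomials. They left open closed formulas for general eigenfunctions, as well as the action of the $a_k$ on them. Both solutions concern $\al=0$. For $\al\ne0$ the spectrum is in general not made of integers, and to our knowledge it has not been determined.

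Our main result is the complete diagonalization of $H_\al$. {\it For each $\al>0$ and each partition $\lambda$ as above, there is exactly one real sequence $x_0,\dots,x_{N-1}$ satisfying
\beq\label{rods}
x_0>0,\qquad x_{j+1}-x_j>1,\qquad x_{b_r}=h_r\quad(r=1,\dots,d)
\eeq
and
\beq\label{Bethe}
x_j=\al\prod_{i\ne j}\frac{x_j-x_i+1}{x_j-x_i-1}\qquad\text{for all }j\notin\{b_1,\dots,b_d\}.
\eeq
Denote the $K=N-d$ unpinned members of this sequence by $w_1,\dots,w_K$. The eigenvalues of $H_\al$ in the $(N,M)$-block, with multiplicities, are}
\beq\label{main}
E_\lambda(\al)=w_1+\dots+w_K .
\eeq
The $x_j$ can be pictured as rods of unit length, $d$ of which are held at the hook lengths. As $\al\to0$, the mobile rods slide down until they jam at integer positions, and (\ref{main}) becomes (\ref{old}). We also show that $\prod_j(w-w_j)$ continues analytically to all real $\al$, and that (\ref{main}) gives the whole spectrum there too. For example, at $N=2$ and $M\ge2$, the partitions $(M)$ and $(M-1,1)$ have a single mobile rod. Their energies are the larger and the smaller root of $E(E-M-1)=\al(E-M+1)$.

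The conservation laws and the eigenvectors come from the operators
\beq\label{tau}
\tau_s(q)=\sum_{k\ge0}q^k\sum_{|I|=|J|=k}\det\big(\ad_{i+j+s}\big)_{i\in I,j\in J}\,\det\big(a_{i+j+s}\big)_{i\in I,j\in J},
\eeq
where $I$ and $J$ run over finite sets of nonnegative integers. They are normal-ordered Fredholm determinants of squared Hankel matrices. Their coefficients are Hermitian, preserve the blocks, and reduce to finite sums in each block. We prove that $\tau_0$ and $\tau_1$ commute, with joint eigenvalues
\beq\label{Capelli}
\tau_0(q)\ \to\ \prod_{r=1}^{d+1}(1+q\rho_r),\qquad \tau_1(q)\ \to\ \prod_{r=1}^d(1+qh_r).
\eeq
This supplies generating functions of the kind asked for in \cite{DE2}. For every real $\al$, the coefficients of $\tau_1(q)$ and $\tau_0(q)-\al q\,\tau_2(q)$ form a commuting family with simple joint spectrum, from which $H_\al$ and $H_{\min}$ are recovered at order $q^2$. For $\al\ge0$, the joint eigenvectors are
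\beq\label{vec}
C(w_1)\cdots C(w_K)\,\Omega_h,\qquad C(w)=w^{d+1}\big[\ad_0,\tau_0(-1/w)\big].
\eeq
Here, $\Omega_h$ is the $d$-particle Laughlin-Jack state given explicitly in appendix~\ref{app:jack}. At $\al=0$, we also obtain the norms of these vectors as products.

The idea of the derivation is to evaluate states on multisoliton configurations and keep only the leading power of the soliton positions. The operator $\tau_1$ then becomes a number, and $\tau_0$ becomes an entry of the monodromy matrix of an XXX spin chain. The parameter $\al$ turns out to be a twist of this chain. Ordering multisoliton monomials by hook data is an idea we take from \cite{DE2}. A Bethe ansatz within degenerate eigenspaces was developed for the spin Calogero-Sutherland model in \cite{FLLS}. Once the chain has been found, we use the algebraic Bethe ansatz \cite{Faddeev}, Sklyanin's separation of variables \cite{Sklyanin} and a convexity argument in the style of Yang and Yang \cite{YY}.

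The paper is organized as follows. Section~\ref{sec:det} diagonalizes $\tau_0$ and $\tau_1$. Section~\ref{sec:chain} identifies the spin chain and treats $\al=0$. Section~\ref{sec:spec} derives the spectrum of $H_\al$ and proves its completeness. We close with a discussion, and two appendices supply auxiliary proofs.

\section{The triangular structure of the Hankel determinants}\label{sec:det}

We work in the Bargmann representation, where states are polynomials $f(z_0,z_1,\dots)$, with $\ad_k=z_k$ and $a_k=\del_k\equiv\del/\del z_k$. We first order the states, and then show that $\tau_0$ and $\tau_1$ respect this order.

\subsection{Leading monomials}

The {\it image} of $f$ is its restriction to $R$-soliton configurations,
\beq\label{image}
F(c,p)=f(z)\big|_{z_k=c_1p_1^k+\dots+c_Rp_R^k}.
\eeq
In the $(N,M)$-block, take $R=N+1$. The coefficient of $c_1\cdots c_N$ in $F$ is the first-quantized wavefunction of $f$, up to normalization, so $F$ determines $f$. Order the monomials $p^mc^n$ lexicographically by $(m_1,\dots,m_R,n_1,\dots,n_R)$, and call the largest one in $F$ the {\it leading monomial} of $f$. Appendix~\ref{app:lead} shows that the leading monomials occurring in the block are exactly
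\beq\label{lead}
p_1^{h_1}\cdots p_d^{h_d}\;c_1^{n_1}\cdots c_{d+1}^{n_{d+1}},
\eeq
one for each partition $\lambda$, with the exponents defined by (\ref{nrho}).

Let $f_\lambda$ be the state with leading term (\ref{lead}) that is orthogonal to all states of the block with smaller leading monomials. These states form an orthogonal basis. A Hermitian operator that never raises leading monomials is triangular, and hence diagonal, in this basis. Its eigenvalues can be read off from its action on leading terms.

\subsection{The action of $\tau_0$ and $\tau_1$}

By the Cauchy-Binet formula, (\ref{tau}) is the expansion of $\det(1+qZW)$ with $Z_{ij}=z_{i+j+s}$, $W_{ij}=\del_{i+j+s}$, and all derivatives placed on the right. Only finitely many entries of $W$ act nontrivially on a given $f$. On the configurations (\ref{image}), we have $Z_{ij}=\sum_rp_r^i\,(c_rp_r^s)\,p_r^j$. The identity $\det(1+XY)=\det(1+YX)$ thus leaves the $R\times R$ determinant with entries
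\beq
\delta_{rt}+q\,c_rp_r^s\sum_{i,j\ge0}p_r^ip_t^j\,\del_{i+j+s}.
\eeq
Let $s$ be $0$ or $1$ and put $\phi(p)=\sum_kp^k\del_k$. The double sum is the divided difference of $p^{1-s}\phi(p)$ between $p_r$ and $p_t$, or its derivative if $r=t$.

By the chain rule, a product of factors $\phi(p_r)$ acts on the image as the corresponding product of $\del_{c_r}$. Likewise, $c_r\phi'(p_r)$ acts as $\del_{p_r}$, provided no other factor depends on $p_r$. This proviso holds in each term of the determinant, because $\phi'(p_r)$ occurs only when the permutation fixes $r$. Therefore, for any $R$, the image of $\tau_s(q)f$ is $:\!\det(1+qX)\!:F$, where the colons place derivatives on the right and
\beq\label{X}
X_{rr}=p_r\del_{p_r}+(1-s)\,c_r\del_{c_r},\qquad
X_{rt}=c_rp_r^s\,\frac{p_r^{1-s}\del_{c_r}-p_t^{1-s}\del_{c_t}}{p_r-p_t}\quad(r\ne t).
\eeq

Now expand (\ref{X}) as a formal series in the ratios $p_t/p_r$ with $t>r$. Each such ratio lowers the $p$-exponent lexicographically. Write $F=p^mG(c)+\cdots$, where the dots stand for lower $p$-exponents.

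For $s=1$, the entries $X_{rt}$ with $r>t$ vanish at zeroth order in the ratios, and every nontrivial permutation uses one of them. Hence
\beq\label{t1}
\tau_1(q):\quad G\ \mapsto\ \prod_r(1+qm_r)\;G .
\eeq
For $s=0$, the off-diagonal entries reduce at zeroth order to $c_r\del_{c_{\min(r,t)}}$, so that
\beq\label{t0}
\tau_0(q):\quad G\ \mapsto\ :\!\det\Big(\delta_{rt}(1+qm_r)+q\,c_r\del_{c_{\min(r,t)}}\Big)\!:G .
\eeq
Consider a nontrivial permutation in (\ref{t0}), and let $r$ be the smallest index it moves. The corresponding term depends on $c_r$ through $c_r\del_{c_r}^2$. It lowers $n_r$ and leaves $n_1,\dots,n_{r-1}$ unchanged, so it lowers the monomial. The identity permutation multiplies $c^n$ by $\prod_r(1+q(m_r+n_r))$.

Thus neither operator raises leading monomials. Both are diagonal in the basis $f_\lambda$, and their eigenvalues are (\ref{Capelli}).

\subsection{The quartic level}

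Write $\tau_s=1+q\tau_s^{(1)}+q^2\tau_s^{(2)}+\cdots$. Since $\tau_s^{(1)}=\sum_{k\ge s}(k-s+1)\ad_ka_k$, we have
\beq
\tau_0^{(1)}=N+M,\qquad \tau_1^{(1)}=M,\qquad \tau_2^{(1)}=M-N+\ad_0a_0 .
\eeq
Next, $2\tau_s^{(2)}$ is the normal-ordered form of $(\mathrm{tr}\,ZW)^2-\mathrm{tr}\,(ZW)^2$. For $s=0,1$, counting indices shows that the last trace is $\sum_{i+j=k+l}(\min(i,j,k,l)+1-s)\,\ad_i\ad_ja_ka_l$. This gives
\beq\label{quartic}
2\tau_1^{(2)}=M^2-H_{\min},\qquad 2\tau_0^{(2)}=(N+M)^2-H_{\min}-2H-2M-N .
\eeq
Together with (\ref{Capelli}), these formulas reproduce (\ref{old}). The combination needed for the deformed theory is
\beq\label{Hfromt}
\tau_0^{(2)}-\al\,\tau_2^{(1)}=\tau_1^{(2)}+(N-1)M+\tbinom N2+\al(N-M)-H_\al .
\eeq

\section{A spin chain in each sector}\label{sec:chain}

Fix a hook sequence $h=(h_1,\dots,h_d)$. The {\it sector} $\V_h$ is the span of the $f_\lambda$ with these hooks, for all $N$. By (\ref{Capelli}), it is an eigenspace of $\tau_1$. Since $\tau_1$ does not involve mode 0, both $a_0$ and $\ad_0$ preserve $\V_h$. On this sector, define
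\beq\label{ABCD}
A(w)=w^{d+1}\tau_0(-1/w),\qquad B=[A,a_0],\qquad C=[\ad_0,A],\qquad D=[a_0,C].
\eeq
The eigenvalue of $A(w)$ on $f_\lambda$ is $\prod_{r=1}^{d+1}(w-\rho_r)$. All four operators are therefore polynomials in $w$, with $C(w)=\ad_0w^d+\cdots$ and $B(w)=C(w)^\dagger$ for real $w$.

Mode 0 enters the minors of $\tau_0$ only through the entry $i=j=0$, whose cofactors are the minors of $\tau_2$. Hence $[a_0,[\ad_0,\tau_0]]=-q\tau_2$ and $D(w)=w^d\tau_2(-1/w)$. The operator we wish to diagonalize is
\beq\label{transfer}
t(w)=A(w)+\al D(w)=w^{d+1}+(\al-N-M)\,w^d+\big(\tau_0^{(2)}-\al\tau_2^{(1)}\big)w^{d-1}+\cdots ,
\eeq
which contains $H_\al$ by (\ref{Hfromt}).

\subsection{The monodromy matrix}

Setting $c_r=0$ for $r>d+1$ preserves the monomials (\ref{lead}), so we may now take $R=d+1$. Every $f\in\V_h$ then has an image $p_1^{h_1}\cdots p_d^{h_d}\,G(c)+\cdots$. The map $f\mapsto G$ is injective, because different $f_\lambda$ have different leading monomials. Under this map, $\ad_0$ becomes $c_1+\dots+c_{d+1}$. Since $G$ is extracted at $p_{d+1}=0$, the operator $a_0=\phi(0)$ becomes $\del_{c_{d+1}}$.

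The action of $A(w)$ is given by (\ref{t0}). Subtracting consecutive rows shows that the principal minor of a matrix $(\zeta_{\min(r,t)})$ on the indices $r_1<\dots<r_k$ is $\zeta_{r_1}(\zeta_{r_2}-\zeta_{r_1})\cdots(\zeta_{r_k}-\zeta_{r_{k-1}})$. Thus $A(w)$ acts on $G$ as
\beq\label{Aexp}
\sum_{k\ge0}\ \sum_{r_1<\dots<r_k}(-1)^k\prod_{r\notin\{r_i\}}(w-h_r)\;\,c_{r_1}\cdots c_{r_k}\;\del_{c_{r_1}}\prod_{i=2}^k\big(\del_{c_{r_i}}-\del_{c_{r_{i-1}}}\big).
\eeq
For $r\le d$, introduce the matrices
\beq
L_r(w)=w-h_r-c_r\begin{pmatrix}\del_{c_r}\\1\end{pmatrix}\begin{pmatrix}1&-\del_{c_r}\end{pmatrix}
=\begin{pmatrix}w-h_r-c_r\del_{c_r}&c_r\del_{c_r}^2\\-c_r&w-h_r+c_r\del_{c_r}\end{pmatrix}.
\eeq
At the last site, keep the same first column, with $h_{d+1}=0$, but change the second:
\beq
L_{d+1}(w)=\begin{pmatrix}w-c_{d+1}\del_{c_{d+1}}&\del_{c_{d+1}}\\-c_{d+1}&1\end{pmatrix},\qquad T(w)=L_1(w)\cdots L_{d+1}(w).
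\eeq
Expanding this product in the rank-one terms gives precisely (\ref{Aexp}) for $T_{11}(w)$.

The $L_r$ are Lax matrices of an XXX chain with $d$ noncompact spins and one oscillator. Indeed, each has the form $wP+U$, with $P=\mathrm{diag}(1,1)$ or $\mathrm{diag}(1,0)$, and one checks directly that $[U_{ij},U_{kl}]=P_{kj}U_{il}-P_{il}U_{kj}$. This is equivalent to the Yangian relation
\beq\label{RTT}
(u-v)\,[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)
\eeq
for that site. We use three standard facts about (\ref{RTT}) \cite{Faddeev,Molev}. It is inherited by products of solutions acting on different sites. It implies that the operators $T_{11}(u)+\al T_{22}(u)$ commute for different $u$. Finally, the quantum determinant $T_{22}(u+1)T_{11}(u)-T_{12}(u+1)T_{21}(u)$ of such a product is the product of the quantum determinants. The latter equal $(u-h_r)(u+1-h_r)$ for $r\le d$ and $u+1$ at the last site.

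The remaining entries of $T$ are easily identified. The second column of $L_{d+1}$ is the commutator of its first column with $\del_{c_{d+1}}$, so the same holds for $T$. Moreover, $T_{21}(v)=-v^d\sum_rc_r+\cdots$. The coefficient of $v^{d+1}$ in (\ref{RTT}) for $(i,j,k,l)=(1,1,2,1)$ then gives $T_{21}=[T_{11},\sum_rc_r]$. Comparing with (\ref{ABCD}), the map $f\mapsto G$ intertwines
\beq
\begin{pmatrix}A&B\\-C&D\end{pmatrix}\quad\text{with}\quad T .
\eeq
Since this map is injective, the Yangian relations hold on $\V_h$ itself. In particular, $[t(u),t(v)]=[C(u),C(v)]=0$, and
\begin{align}
&(u-v)\,A(u)C(v)=(u-v-1)\,C(v)A(u)+C(u)A(v),\label{AC}\\
&(u-v)\,D(u)C(v)=(u-v+1)\,C(v)D(u)-C(u)D(v),\label{DC}\\
&D(u+1)A(u)+B(u+1)C(u)=\delta(u)\equiv(u+1)\prod_{r=1}^d(u-h_r)(u+1-h_r).\label{qdet}
\end{align}

Let $\Omega_h$ be the state $f_\lambda\in\V_h$ with the fewest particles, $N=d$. Its polynomial $G$ is $c_1\cdots c_d$, because it has degree $d$ and each $p_r$ is accompanied by $c_r$. The upper right entry of every $L_r$ annihilates this polynomial. Hence $\Omega_h$ is an eigenvector of $A(w)$ and $D(w)$, with the eigenvalues
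\beq\label{vac}
A_h(w)=w\prod_{r=1}^d(w-h_r-1),\qquad D_h(w)=\prod_{r=1}^d(w-h_r+1).
\eeq

\subsection{Eigenvectors and norms at $\al=0$}

Denote the zeros of $A_h$ by $\xi_r=h_r+1$ for $r\le d$ and $\xi_{d+1}=0$, and put $h_0=\infty$. By appendix~\ref{app:lead}, the states $f_\lambda\in\V_h$ correspond to the integer sequences $\rho$ with
\beq\label{adm}
\xi_r\le\rho_r<h_{r-1},\qquad r=1,\dots,d+1,
\eeq
and $N-d=\sum_r(\rho_r-\xi_r)$. We call these sequences {\it admissible}. Following the usual construction of Gelfand-Tsetlin bases for Yangians \cite{Molev}, define
\beq\label{vrho}
v_\rho=\prod_{j\in S_\rho}C(j)\;\Omega_h,\qquad S_\rho=\bigcup_{r=1}^{d+1}\{\xi_r,\xi_r+1,\dots,\rho_r-1\}.
\eeq

Suppose that $\rho$ is admissible and $v_\rho$ is a nonzero multiple of the corresponding $f_\lambda$, as is true for $\rho=\xi$. Then $A(\rho_r)v_\rho=0$. Let $e_r$ denote the $r$th unit vector. By (\ref{AC}), the vector $v_{\rho+e_r}=C(\rho_r)v_\rho$ satisfies the eigenvalue equation for $A(u)$, with the root $\rho_r$ increased by one. If $\rho+e_r$ is not admissible, this eigenvalue has the root $h_{r-1}$. No eigenvalue in $\V_h$ has that root, so $v_{\rho+e_r}=0$. If $\rho+e_r$ is admissible, then $\delta(\rho_r)\ne0$, and (\ref{qdet}) gives
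\beq\label{lower}
B(\rho_r+1)\,v_{\rho+e_r}=\delta(\rho_r)\,v_\rho\ne0 .
\eeq
By induction, the admissible $v_\rho$ are nonzero multiples of the $f_\lambda$, and they form an orthogonal basis of $\V_h$.

Since $C(w)$ has degree $d$, Lagrange interpolation at the $d+1$ points $\rho_r$ yields
\beq\label{Lagr}
C(w)\,v_\rho=\sum_{r=1}^{d+1}\ \prod_{t\ne r}\frac{w-\rho_t}{\rho_r-\rho_t}\;v_{\rho+e_r}.
\eeq
Take the inner product of (\ref{lower}) with $v_\rho$, and use $B=C^\dagger$ and (\ref{Lagr}). The result is
\beq
\frac{\|v_{\rho+e_r}\|^2}{\|v_\rho\|^2}=\delta(\rho_r)\prod_{t\ne r}\frac{\rho_r-\rho_t}{\rho_r+1-\rho_t}.
\eeq
This recursion telescopes. With the norm of $\Omega_h$ from appendix~\ref{app:jack}, we obtain
\beq\label{norm}
\|v_\rho\|^2=\prod_{1\le r<t\le d}\frac{h_r-h_t+1}{h_r-h_t-1}\ \prod_{1\le r<t\le d+1}\frac{\xi_r-\xi_t}{\rho_r-\rho_t}\ \prod_{j\in S_\rho}\delta(j).
\eeq
The coefficient of $w^d$ in (\ref{Lagr}) gives all nonzero matrix elements of $\ad_0$ between the normalized states $|\rho\rangle=v_\rho/\|v_\rho\|$:
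\beq\label{Pieri}
\langle\rho+e_r|\ad_0|\rho\rangle=(-1)^{r-1}\sqrt{\frac{\delta(\rho_r)}{\prod_{t\ne r}(\rho_r-\rho_t)(\rho_r+1-\rho_t)}}\;.
\eeq
These connect all admissible sequences, and $A(w)$ has simple spectrum. Each eigenspace of $\tau_1$ is therefore a single irreducible multiplet of the algebra generated by (\ref{ABCD}).

\section{The spectrum of $H_\al$ and its eigenvectors}\label{sec:spec}

We now fix $N$ as well as $h$, and put $K=N-d$. To any monic polynomial $Q(w)=\prod_{j=1}^K(w-w_j)$ we assign the $N$-particle vector
\beq
v_Q=C(w_1)\cdots C(w_K)\,\Omega_h .
\eeq
It is a polynomial in the coefficients of $Q$, since the $C$'s commute. We first determine when $v_Q$ is a nonzero eigenvector of $t(w)$, and then construct enough such $Q$ to fill the space.

\subsection{Separation of variables and the Baxter equation}\label{sec:sov}

For $r=2,\dots,d+1$, consider the disjoint sets of integers $\Lambda_r=\{\xi_r,\dots,h_{r-1}-1\}$. Given $y=(y_2,\dots,y_{d+1})$ with $y_r\in\Lambda_r$, define a linear functional on $\V_h$ by
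\beq
\ell_y(v_\rho)=\prod_{j\in S_\rho}\pi_y(j),\qquad \pi_y(w)=\prod_{r=2}^{d+1}(w-y_r).
\eeq
This formula also holds for the vanishing vectors $v_{\rho+e_r}$ in (\ref{Lagr}), because in that case $S_{\rho+e_r}$ contains all of $\Lambda_r$. As $\pi_y$ has degree $d$, (\ref{Lagr}) implies
\beq\label{ell}
\ell_y\big(C(w)v\big)=\pi_y(w)\,\ell_y(v),\qquad \ell_y(v_Q)=(-1)^{Kd}\prod_{r=2}^{d+1}Q(y_r).
\eeq
Furthermore, $\ell_y(v_\rho)\ne0$ exactly when $y_r\ge\rho_r$ for all $r\ge2$. At fixed $N$, the entries $\rho_2,\dots,\rho_{d+1}$ determine $\rho$. By this triangularity, an $N$-particle vector annihilated by all $\ell_y$ is zero.

If $Q(u)\ne0$, repeated use of (\ref{AC}) and (\ref{DC}) gives
\beq
t(u)\,v_Q=\frac{A_h(u)Q(u-1)+\al D_h(u)Q(u+1)}{Q(u)}\,v_Q+C(u)\,v'
\eeq
for some vector $v'$. Set $u=y_r$ and apply $\ell_y$. The last term drops out by (\ref{ell}), and we find
\beq\label{sov}
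\ell_y\big(t(y_r)\,v\big)=A_h(y_r)\,\ell_{y-e_r}(v)+\al D_h(y_r)\,\ell_{y+e_r}(v)
\eeq
for $v=v_Q$. Shifts beyond the ends of $\Lambda_r$ do not occur, since $A_h(\xi_r)=D_h(h_{r-1}-1)=0$. By continuity, (\ref{sov}) holds for every $Q$. The $v_Q$ include the basis (\ref{vrho}), so it holds for every $v$.

The first consequence is that {\it the joint spectrum of the $t(w)$ is simple for every real $\al$}. For $\al=0$ we know this already. For $\al\ne0$, the coefficient $\al D_h(y_r)$ vanishes only at the top of $\Lambda_r$. If $v$ is a joint eigenvector with a given eigenvalue, (\ref{sov}) thus determines all $\ell_y(v)$, and hence $v$, from the single value at $y=(\xi_2,\dots,\xi_{d+1})$.

For the second consequence, suppose that $Q$ solves the Baxter equation
\beq\label{Baxter}
\vartheta(w)\,Q(w)=A_h(w)\,Q(w-1)+\al\,D_h(w)\,Q(w+1)
\eeq
with some polynomial $\vartheta$. At large $w$,
\begin{align*}
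&A_h=w^{d+1}-(M+d)\,w^d+\Big[\sum_{r<t}h_rh_t+(d-1)M+\tbinom d2\Big]w^{d-1}+\cdots,\\
&D_h=w^d-(M-d)\,w^{d-1}+\cdots,\qquad \frac{Q(w\pm1)}{Q(w)}=1\pm\frac Kw+\frac{\binom K2\pm\sum_jw_j}{w^2}+\cdots .
\end{align*}
It follows that $\vartheta=w^{d+1}+(\al-N-M)w^d+\vartheta_2w^{d-1}+\cdots$, where
\beq\label{theta2}
\vartheta_2=\sum_{r<t}h_rh_t+(N-1)M+\tbinom N2+\al(N-M)-\sum_jw_j .
\eeq
The first two coefficients agree with (\ref{transfer}). The polynomial $\ell_y\big((t(w)-\vartheta(w))v_Q\big)$ therefore has degree less than $d$. By (\ref{ell}), (\ref{sov}) and (\ref{Baxter}), it vanishes at the $d$ points $y_r$, so it is zero. As $y$ is arbitrary, comparison of (\ref{theta2}) with (\ref{Hfromt}) gives
\beq\label{onshell}
t(w)\,v_Q=\vartheta(w)\,v_Q,\qquad H_\al\,v_Q=(w_1+\dots+w_K)\,v_Q .
\eeq
By (\ref{ell}), {\it $v_Q$ is nonzero unless $Q$ vanishes on all of some $\Lambda_r$}.

Lastly, $\vartheta$ determines $Q$. Substituting $w^i$ for $Q$ in the right side of (\ref{Baxter}) minus the left side gives $(K-i)\,w^{i+d}$ plus lower powers. The coefficients of $w^{d},\dots,w^{K+d-1}$ in (\ref{Baxter}) thus form a triangular system for the $K$ unknown coefficients of $Q$. Its solution is unique, and is polynomial in $\al$ and the coefficients of $\vartheta$.

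\subsection{Hard rods and completeness for $\al>0$}

Let $\lambda$ have hooks $h$. The conditions (\ref{rods}) define an open convex domain for the $K$ mobile coordinates. They say that $x_j-j$ is positive and strictly increasing, with the prescribed values $h_r-b_r$ at $j=b_r$. These values exceed the arm lengths of the diagonal boxes by one, so they are themselves positive and strictly increasing with $b_r$. The domain is therefore nonempty. On it, consider
\beq
Y=\sum_{j\ \mathrm{mobile}}x_j\Big(\log\frac{x_j}\al-1\Big)+\sum_{i<j}\varphi(x_j-x_i),\quad \varphi(x)=(x-1)\log(x-1)-(x+1)\log(x+1).
\eeq
Since $\varphi'(x)=\log\frac{x-1}{x+1}$, the critical points of $Y$ are exactly the solutions of (\ref{Bethe}). Since $\varphi''(x)=2/(x^2-1)>0$ and the first sum has a positive definite Hessian, $Y$ is strictly convex. It thus has at most one critical point.

The function $Y$ extends continuously to the closed domain. It tends to $+\infty$ at infinity, because $\varphi(x)\ge-2\log(x+1)-2$, so it attains a minimum. At a boundary point, either a mobile coordinate is zero or some spacing equals one. Along a segment from this point into the interior, the corresponding terms of $Y$ have slope $-\infty$, while all other terms have finite slopes. The minimum is therefore interior. This proves that (\ref{rods}) and (\ref{Bethe}) have exactly one solution. By the implicit function theorem, it depends analytically on $\al>0$.

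Let $Q_\lambda$ be the monic polynomial whose roots are the mobile coordinates. By (\ref{vac}), the equations (\ref{Bethe}) say that the right side of (\ref{Baxter}) vanishes at each of these simple roots. Hence $Q_\lambda$ solves the Baxter equation with a polynomial $\vartheta_\lambda$. For $2\le r\le d$, the set $\Lambda_r$ lies between the pinned rods $h_r$ and $h_{r-1}$, while $\Lambda_{d+1}$ lies below $h_d$. The number of mobile rods in the region containing $\Lambda_r$ is $\rho_r-\xi_r$. By (\ref{adm}), this is less than $|\Lambda_r|=h_{r-1}-\xi_r$. So $Q_\lambda$ cannot vanish on all of $\Lambda_r$, and $v_{Q_\lambda}\ne0$.

Different partitions with the same $N$ and $h$ distribute the roots differently among the regions. Their polynomials $Q_\lambda$ differ, and hence so do their eigenvalues $\vartheta_\lambda$. The vectors $v_{Q_\lambda}$ are thus mutually orthogonal, and different $h$ give orthogonal sectors. We have found one vector for each partition, which is the dimension of the block. With (\ref{onshell}), this proves (\ref{main}) and (\ref{vec}) for $\al>0$.

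\subsection{The integer limit and negative $\al$}

Let $x^0$ be the point of the closed domain whose mobile coordinates form the set $S_\rho$ of (\ref{vrho}). In this configuration each mobile rod is as low as the constraints allow, so $x_j\ge x_j^0$ throughout the domain. We have $Y=Y|_{\al=1}+\log(1/\al)\sum_jw_j$, where $Y|_{\al=1}$ is bounded below. Comparing the minimum with $x^0$ gives, for $\al<1$,
\beq
0\le\sum_j(x_j-x_j^0)\le\frac{\mathrm{const}}{\log(1/\al)} .
\eeq
As $\al\to0^+$, the roots therefore tend to $S_\rho$, the vector $v_{Q_\lambda}$ tends to $v_\rho$, and $\vartheta_\lambda$ tends to $\prod_r(w-\rho_r)$. The energy tends to $\sum_{j\in S_\rho}j$, which is the first expression in (\ref{old}).

At fixed $N$ and $h$, the coefficients of $t(w)$ are commuting Hermitian matrices that depend linearly on $\al$. By section~\ref{sec:sov}, their joint spectrum is simple for every real $\al$. Near each $\al$, some fixed real combination of them has simple eigenvalues, to which ordinary perturbation theory applies. The joint eigenvalues thus form real-analytic branches on the whole line that never meet. For $\al>0$ these branches are the $\vartheta_\lambda$.

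The triangular system of section~\ref{sec:sov} now extends each $Q_\lambda$ analytically to all real $\al$, and (\ref{Baxter}) persists by analyticity. By (\ref{theta2}) and (\ref{Hfromt}), the sums of roots (\ref{main}) give the complete spectrum of $H_\al$ for every real $\al$. The roots need not remain real when $\al<0$.

The vector $v_{Q_\lambda}$ is analytic in $\al$ and satisfies (\ref{onshell}). It can vanish only at isolated negative values of $\al$, and at such a value its first nonzero Taylor coefficient is the eigenvector. This does happen: in the $(2,1)$-block, $w_1=2+\al$ and $v_Q=(2+\al)z_0z_1$.

\section{Discussion}

We have diagonalized the quantum $\al$-\Sz{} Hamiltonian together with a complete hierarchy of polynomial conservation laws. The hook lengths of \cite{DE2} remain exact quantum numbers under the deformation and act as the inhomogeneities of a spin chain. The other integers in the spectrum of $H$ are jammed Bethe roots, which start to move when $\al$ is turned on. For $\al>0$, every energy level is found by one convex minimization.

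At $\al=0$, the rod positions $x^0_j$ are the occupied sites in the fermionic labelling of \cite{DEV}. In that language, (\ref{Pieri}) expresses $\ad_0$ as a sum of dressed fermionic creation operators at the sites $\rho_r$. This is the zero-mode part of the boson-fermion relation sought in \cite{DEV}. The other modes connect different sectors, and we have not computed their matrix elements. Nor does our solution cover the quartic deformations of \cite{BE}.

The hook sequences, whose entries differ by at least two, resemble the motifs that label Yangian multiplets of the Haldane-Shastry chain \cite{BGHP}. It would be interesting to derive the present model as a limit of that chain. Another natural problem is to take many rods and identify the states responsible for the exponential growth of Sobolev norms in \cite{Xu1}.

\appendix
\numberwithin{equation}{section}

\section{The possible leading monomials}\label{app:lead}

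Let $p^mc^n$ be the leading monomial of a nonzero state in the $(N,M)$-block. We show that, for each $r<R$,
\beq\label{gap}
\text{either}\quad m_r>m_{r+1}+n_{r+1}\quad\text{or}\quad m_r=m_{r+1}=n_{r+1}=0 .
\eeq
The argument adapts appendix A of \cite{DE2} to our ordering. Extract from $F$ the coefficient of $\prod_{t\ne r,r+1}p_t^{m_t}c_t^{n_t}$. By Taylor's formula, this is the two-soliton image of a state in some lower or equal block. Its leading monomial is the remaining part of $p^mc^n$. It thus suffices to treat a nonzero two-soliton image $F$, with $M=m_1+m_2$.

If $M=0$, then $F$ is proportional to a power of $c_1+c_2$, and the second alternative holds. Otherwise $m_1>0$, since $F$ is symmetric under exchanging the solitons. Put $c_1=1-c$ and $c_2=c$. Let $k$ be the degree of $F$ in $c$, and let $g(p_1,p_2)$ be the coefficient of $c^k$, which is homogeneous of degree $M$.

Because $z_i=p_1^i+c\,(p_2^i-p_1^i)$, the polynomial $g$ is divisible by $(p_1-p_2)^k$. It is also divisible by $p_2^{m_2}$, since $F$ is. The symmetry $(c,p_1,p_2)\to(1-c,p_2,p_1)$ gives $g(p_2,p_1)=\pm g(p_1,p_2)$, so $p_1^{m_2}$ divides $g$ as well. Hence $k+2m_2\le M$, that is, $k\le m_1-m_2$.

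On the other hand, the coefficient of $p_1^{m_1}p_2^{m_2}$ in $F$ is a nonzero homogeneous polynomial in $c_1,c_2$. It is divisible by $c_2^{n_2}$, and also by $c_1$ because $m_1>0$. After the substitution, it remains nonzero and is divisible by $c^{n_2}(1-c)$. Hence $k\ge n_2+1$, and (\ref{gap}) follows.

Return now to $R=N+1$. Since $n_r\ge1$ whenever $m_r>0$, the number $d$ of nonzero $m_r$ is at most $N$. By (\ref{gap}), the leading monomial has the form (\ref{lead}), with $h_r=m_r$ and
\beq\label{conds}
n_r\ge1,\qquad h_r>h_{r+1}+n_{r+1}\qquad(r=1,\dots,d).
\eeq
These are the conditions (\ref{adm}). Put $b_r=n_{r+1}+\dots+n_{d+1}$. Then (\ref{conds}) says that the legs $b_1,\dots,b_d$ and the arms $h_r-b_r-1$ are nonnegative and strictly decreasing, with all legs less than $N$. Such data are precisely the Frobenius coordinates of a partition of $M$ into at most $N$ parts. A finite-dimensional space of polynomials has as many leading monomials as its dimension, so every partition occurs.

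\section{The reference states}\label{app:jack}

We verify that $\Omega_h$ is one of the Laughlin-Jack states found in \cite{DEV}, and record its norm. Write an $N$-particle state as $f=\frac1{N!}\sum_k\psi_{k_1\dots k_N}z_{k_1}\cdots z_{k_N}$ with symmetric coefficients. Its wavefunction $\psi=\sum_k\psi_{k_1\dots k_N}p_1^{k_1}\cdots p_N^{k_N}$ is the coefficient of $c_1\cdots c_N$ in $F$, and $N!\,\|f\|^2$ is the average of $|\psi|^2$ over the unit torus.

We have $2H=\sum_jO_j^\dagger O_j$ with $O_j=\sum_{k=0}^ja_ka_{j-k}$. Thus $Hf=0$ exactly when $\psi$ vanishes at $p_1=p_2$. By symmetry, this means that $\psi$ is divisible by $\Delta^2=\prod_{r<t}(p_r-p_t)^2$. By (\ref{old}), the kernel of $H$ is also spanned by the $f_\lambda$ with all $n_r\le1$. The leading monomials of these states contain $c_1\cdots c_N$, so their wavefunctions are orthogonal and have the distinct lexicographic leading monomials $p^h$. These two properties determine a basis of the kernel up to normalization.

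We now use the Jack polynomials $P_\mu^{(1/2)}$ in $N$ variables \cite[VI.10]{Macdonald}. They form a basis of symmetric polynomials with leading monomials $p^\mu$, and they are orthogonal on the torus with the weight $|\Delta|^4$. Their norms are given by
\beq
\frac1{N!}\Big\langle\big|\Delta^2P^{(1/2)}_\mu\big|^2\Big\rangle_{\rm torus}=\prod_{r<t}\frac{\nu_r-\nu_t+1}{\nu_r-\nu_t-1},\qquad \nu_r=\mu_r+2(N-r).
\eeq
The products $\Delta^2P_\mu^{(1/2)}$ have leading monomials $p^\nu$, and so share both of the above properties. Taking $N=d$, we conclude that $\Omega_h$ has the wavefunction
\beq
\psi=\Delta^2\,P_\mu^{(1/2)}(p_1,\dots,p_d),\qquad \mu_r=h_r-2(d-r),
\eeq
and that $\|\Omega_h\|^2$ is the first product in (\ref{norm}).

\end{document}
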